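\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZI}{\mathbb Z_{\mathbb I}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\ord}{ord}

\title{On the degree in Mahler's transcendence measure for $e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an explicit transcendence measure for $e$ in which Mahler's error term
$X=m^2\log m/\log\log H$ is replaced by $4(X^2+mX)^{1/3}$. Here $m$ is the degree and $H$ the height.
The measure holds for $\log\log H\ge 50\sqrt m\log m$, whereas an exponent linear in $m$ previously
required $\log\log H\gg m\log m$. The proof rests on a determinant built from approximants with
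different multiplicities at the points $0$ and $1$. For very large heights we obtain a further
refinement from common factors of the minors of Hermite's matrix.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $m\ge2$ and a real number $H>1$, let $\omega(m,H)$ be the infimum of the exponents $w$ such that
\begin{equation*}
\left|\lambda_0+\lambda_1e+\ldots+\lambda_me^m\right|>H^{-w}
\end{equation*}
whenever $\overline\lambda=(\lambda_0,\ldots,\lambda_m)\in\Z^{m+1}\setminus\{\overline0\}$ and
$\max_{1\le j\le m}|\lambda_j|\le H$. The box principle gives $\omega(m,H)\ge m$. The problem is to find out how
close $\omega(m,H)$ is to $m$, and how large $H$ has to be for this.

The first upper bounds are due to Borel \cite{Borel} and Popken \cite{Popken}. Mahler \cite{Mahler} proved
\[
\omega(m,H)<m+\frac{cm^2\log(m+1)}{\log\log H}
\]
with an absolute constant $c$, for $H$ large in terms of $m$. Khassa and Srinivasan \cite{KS} obtained $c=98$.
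Hata \cite{Hata} reached $c=1$ for $\log H\ge\max\{(m!)^{3\log m},e^{24}\}$, and he discovered a large common factor
in Hermite's approximants. This factor was made effective by Ernvall-Hyt\"onen, Matala-aho and Sepp\"al\"a
\cite[Theorems 1.1 and 2.1]{EMS}. They assume $\log H\ge s(m)e^{s(m)}$, where $s(2)=e$ and $s(m)=m(\log m)^2$ for
$m\ge3$, and prove
\begin{equation}\label{EMSbound}
\omega(m,H)\le m+c_m\frac{m^2\log m}{\log\log H}
\end{equation}
with explicit constants $c_m$. These satisfy $c_2<2$, $c_m<1$ for $m\ge3$, and
\[
c_m\log m=\log m-\kappa+o(1),\qquad \kappa=\sum_p\frac{\log p}{p(p-1)}=0.755\ldots,
\]
as $m\to\infty$. Throughout, $p$ denotes a prime.

There are also measures without a condition on the height. Nesterenko and Waldschmidt \cite[Theorem 4]{NW} give a
lower bound of the shape $\exp(-cm^2(\log H+m))$. For $\log H\ge m$, their Theorem 1 with $E=\log H$ leads to an
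exponent of order $m+m^2\log m/\log\log H$. The quantitative Lindemann--Weierstrass theorems of Ably \cite{Ably},
Sert \cite{Sert} and Roy \cite{Roy} give at best bounds of the shape $H^{-cm}\exp(-m^{cm})$. Thus all these results
need $\log\log H\gg m\log m$ before they yield $\omega(m,H)=O(m)$.

We lower this threshold by a factor $\sqrt m$, and reduce the error term at the same time. The following statement is
derived from our main result, Theorem \ref{main}.

\begin{theorem}\label{measure}
Let $m\ge2$ and $\log\log H\ge50\sqrt m\log m$. Then
\begin{equation}\label{newbound}
\omega(m,H)\le m+4\left(X^2+mX\right)^{1/3},\qquad\text{where}\quad X=\frac{m^2\log m}{\log\log H}.
\end{equation}
\end{theorem}

\begin{corollary}\label{allheights}
The ratio $\omega(m,H)/m$ tends to $1$, uniformly in $m$, as $\frac{\log\log H}{\sqrt m\log m}\to\infty$.
Moreover, for all $m\ge2$, $H\ge1$ and $\overline\lambda\in\Z^{m+1}\setminus\{\overline0\}$ with
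$\max_{1\le j\le m}|\lambda_j|\le H$,
\[
\left|\lambda_0+\lambda_1e+\ldots+\lambda_me^m\right|>\exp\left(-2m\left(\log H+m^{50\sqrt m}\right)\right).
\]
\end{corollary}

At the smallest height allowed in \cite{EMS}, the error term in \eqref{EMSbound} is asymptotic to $m/\log m$, and the
one in \eqref{newbound} to $4m^{2/3}(\log m)^{-1/3}$. For large $m$, the bound \eqref{newbound} remains the better one
until $\log\log H$ is of order $m^{3/2}\log m$. Larger heights are covered by a second result. Put
\[
\kappa(r)=\kappa+\sum_{p\le r}\left(1-\frac pr\right)\frac{(p-2)\log p}{p(p-1)},
\]
so that $\kappa(1)=\kappa$ and $\kappa(r)=\log r+O(1)$.

\begin{theorem}\label{large}
Let $m$ exceed a suitable absolute constant, and let $\log\log H\ge m^{3/2}$. For every integer $r$ with
$1\le r\le2\sqrt m$ we have
\[
\omega(m,H)\le m+r-1+\frac{m^2}{\log\log H}
\left(\log m-1-\kappa(r)+O\!\left(\frac{(\log m)^2}{\sqrt m}\right)\right)
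\]
with an absolute implied constant.
\end{theorem}

If $m^{3/2}\le\log\log H\le m^2$, the choice $r=\lceil m^2/\log\log H\rceil$ replaces $c_m\log m$ in \eqref{EMSbound}
by $\log(m^{-1}\log\log H)+O(1)$. The choice $r=1$ replaces it by $\log m-1-\kappa+o(1)$ for all $\log\log H\ge m^{3/2}$.
This last case uses only Hata's common factor, with a more economical final optimization. Hence, for all large $m$,
Theorems \ref{measure} and \ref{large} together improve \eqref{EMSbound} at every height where it applies.

Two problems are left open. For fixed $m$ and $H\to\infty$, our error term still has Mahler's order
$m^2\log m/\log\log H$. Also, we do not obtain $\omega(m,H)=O(m)$ when $\log\log H$ is of smaller order than
$\sqrt m\log m$. The numerical constants have not been optimized, and for $m\le100$ Theorem \ref{measure} is a
consequence of \eqref{EMSbound}.

Let us describe the proof of the main result. Suppose that $P$ has degree at most $m$ and that $P(e)$ is very small.
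We use $M=m+r$ exponentials and the multiples $y^sP(y)$, $0\le s<r$. This device goes back to Siegel and Mahler; see
Fischler and Rivoal \cite{FR}. We do not use Hermite--Pad\'e approximants at the origin. Instead, we construct
exponential polynomials which almost vanish to a high order $T$ at $z=1$ and have integral coefficients in the basis
$e^{jz}(z-1)^i/i!$. Then we take about $\tau T$ derivatives at $z=0$. In a determinant, each derivative gains a factor
$1/T!$ and costs on average a denominator of about $(T!)^{m/M}$. The remaining losses are roughly $M^{rT^2/2}$ at $z=1$
and $M^{\tau^2T^2/2}$ at $z=0$. They balance for $\tau=\sqrt r$, which is the source of the square root in the threshold.

A similar balance of two multiplicities occurs in Mignotte's lower bound \cite{Mignotte} for $|\alpha-1|$, where
$\alpha$ is algebraic of large degree. Determinants in place of auxiliary functions were introduced by Laurent (see
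\cite{Laurent}), and our zero estimate refines the Wronskian argument of \cite[Lemma 2]{NW}. As in \cite{EMS}, the main
result allows the coefficients $\lambda_j$ to lie in an imaginary quadratic field.

\section{Main result}

Let $\mathbb I$ be the field of rational numbers or an imaginary quadratic field, with ring of integers $\ZI$.
Let $m\ge2$ and $r\ge1$ be integers, and let $H\ge1$ and $\tau\in[1,r]$ be real numbers. Put
\begin{equation}\label{MhB}
M=m+r,\qquad h=e^{m+1}H,\qquad B=\frac M2\left(\frac1\tau+\frac\tau r\right)\log(4M)+\frac{3M}r,
\end{equation}
and let $\xi>e^B$ be the unique solution of
\begin{equation}\label{xi}
\tau\xi(\log\xi-B)=M\log h.
\end{equation}

\begin{theorem}\label{main}
For every $\overline\lambda\in\ZI^{m+1}\setminus\{\overline0\}$ with $\max_{1\le j\le m}|\lambda_j|\le H$ we have
\[
\left|\lambda_0+\lambda_1e+\ldots+\lambda_me^m\right|>h^{1-\mu},\qquad\text{where}\quad
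\mu=M\left(1+\frac1\tau\right)\left(1-\frac B{\log\xi}\right)^{-1}.
\]
\end{theorem}

There is no hypothesis on the size of $H$, and the parameters $r$ and $\tau$ are free. For example, $r=m$ and
$\tau=\sqrt m$ give $B=2\sqrt m\log(8m)+6$.

\section{Preliminaries and notation}

Write $P(y)=\lambda_0+\lambda_1y+\ldots+\lambda_my^m$, and set $\lambda_j=0$ for $j<0$ and for $j>m$. In proving our lower
bounds we may assume $|P(e)|<1$. Then
\begin{equation}\label{length}
\sum_j|\lambda_j|\le1+H\sum_{j=1}^m(e^j+1)\le\left(1+\frac e{e-1}\right)e^mH\le h.
\end{equation}
We write $\partial=d/dz$ and
\[
f(x)=x(x-1)\cdots(x-M+1).
\]
A non-zero element of $\ZI$ has absolute value at least $1$. Legendre's formula for the $p$-adic valuation of a
factorial gives
\begin{equation}\label{legendre}
\frac i{p-1}-\frac{\log i}{\log p}-1\le v_p(i!)\le\frac i{p-1},\qquad i\ge1.
\end{equation}
By Rosser and Schoenfeld \cite[(3.24)]{RS}, $\sum_{p\le x}(\log p)/p<\log x$ for $x>1$. Since $\kappa<1$, it follows that
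\begin{equation}\label{mertens}
\sum_{p\le x}\frac{\log p}{p-1}<\log x+1,\qquad x>1.
\end{equation}
In Sections \ref{approximants}--\ref{numerical} we fix an integer $T\ge M^4$. Note that $M\ge r+2\ge3$.

\section{Two-point approximants for the exponential function}\label{approximants}

Let $\cQ$ be the complex vector space of polynomials
\[
Q(u,y)=\sum_{s=0}^{r-1}\sum_{t=0}^{T-1}q_{s,t}\,y^s\frac{u^t}{t!}.
\]
Its dimension is $K=rT$, and we use the $q_{s,t}$ as coordinates. For $Q\in\cQ$ define polynomials $C_j$ and numbers
$c_{j,i}$ by
\[
P(y)Q(u,y)=\sum_{j=0}^{M-1}C_j(u)y^j,\qquad
e^{-ju}C_j(u)=\sum_{i=0}^{T-1}c_{j,i}\frac{u^i}{i!}+O(u^T).
\]
For $0\le j<M$ and $0\le i<T$, Leibniz's rule gives
\begin{equation}\label{cji}
c_{j,i}=\sum_{s=0}^{r-1}\sum_{t=0}^{i}\binom it(-j)^{i-t}\lambda_{j-s}\,q_{s,t}.
\end{equation}
Thus $c_{j,i}$ is a linear form on $\cQ$ with coefficients in $\ZI$. Our approximants are
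\[
A_j(z)=\sum_{i=0}^{T-1}c_{j,i}\frac{(z-1)^i}{i!},\qquad R_Q(z)=\sum_{j=0}^{M-1}A_j(z)e^{jz}.
\]
By construction,
\begin{equation}\label{congruence}
A_j(z)e^{j(z-1)}=C_j(z-1)+O\!\left((z-1)^T\right).
\end{equation}
Multiplying by $e^j$ and summing, we get
\begin{equation}\label{nearzero}
R_Q(z)=P(e)Q(z-1,e)+O\!\left((z-1)^T\right).
\end{equation}
Since $\deg C_j<T$, formula \eqref{congruence} also shows that $A_j=0$ implies $C_j=0$. In particular, the $A_j$ do not all
vanish when $Q\ne0$.

Next we lower the degrees of the $A_j$. For $0\le n\le T$ put
\[
\cN_n=\{Q\in\cQ:\ c_{j,i}=0\ \text{ for }0\le j<M,\ n\le i<T\}.
\]
Then $\cN_0=\{0\}$, $\cN_T=\cQ$, and $\dim\cN_n\le\dim\cN_{n-1}+M$. We fix the least $n$ for which
$\dim\cN_n\ge\tau T$, and write $\cN=\cN_n$ and $d=\dim\cN$. The minimality of $n$ and a count of the defining equations give
\begin{equation}\label{dimension}
\tau T\le d<\tau T+M,\qquad d\ge rT-M(T-n)=Mn-mT.
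\end{equation}

\begin{lemma}\label{zero}
If $Q\in\cN\setminus\{0\}$, then $R_Q\ne0$ and $\ord_{z=0}R_Q\le d-1+(M-1)^2$.
\end{lemma}

\begin{proof}
Let $J=\{j:A_j\ne0\}$ and $\rho=|J|$. Let $V$ be the space of those multiples of $P$ in $\C[y]$ which involve only the
monomials $y^j$, $j\in J$, and put $r'=\dim V$. Every coefficient of $PQ$, viewed as a polynomial in $u$, lies in $V$.
Hence $r'\ge1$. The elements of $\cQ$ with this property form a space of dimension $r'T$, on which $c_{j,i}=0$ for
$j\notin J$. Its intersection with $\cN$ is cut out by $\rho(T-n)$ equations. Therefore
\begin{equation}\label{support}
d\ge r'T-\rho(T-n).
\end{equation}

The functions $F_j(z)=A_j(z)e^{j(z-1)}$, $j\in J$, are linearly independent over $\C$. So $R_Q=\sum_{j\in J}e^jF_j$ and the
Wronskian $W=\det(\partial^kF_j)_{0\le k<\rho,\,j\in J}$ are non-zero. As $\deg A_j<n$, the function $W$ is an exponential
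times a polynomial of degree at most $\rho(n-1)$.

An invertible constant linear transformation of the $F_j$ only multiplies $W$ by a non-zero constant. Taking $R_Q$ as
one of the new functions, we find
\[
\ord_{z=0}W\ge\ord_{z=0}R_Q-\rho+1.
\]
There are $\rho-r'$ linearly independent vectors $(\beta_j)\in\C^J$ annihilating the coefficient vectors of all elements of
$V$. Each of them satisfies $\sum\beta_jC_j=0$, so by \eqref{congruence} the function $\sum\beta_jF_j$ has order at least $T$ at
$z=1$. Hence
\[
\ord_{z=1}W\ge(\rho-r')(T-\rho+1).
\]
The sum of the two orders is at most $\rho(n-1)$. Consequently
\[
\ord_{z=0}R_Q\le r'T-\rho(T-n)-1+(\rho-r')(\rho-1),
\]
and \eqref{support} completes the proof.
\end{proof}

\section{Determinant}

By Lemma \ref{zero}, the linear map $Q\mapsto R_Q$ is injective on $\cN$. By Gaussian elimination, $\cN$ has a basis
$Q_1,\ldots,Q_d$ for which the orders $l_\nu=\ord_{z=0}R_{Q_\nu}$ satisfy
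\[
0\le l_1<l_2<\ldots<l_d\le d-1+(M-1)^2.
\]
Together with \eqref{dimension}, this implies
\begin{equation}\label{orders}
l_\nu\le\tau T+M^2,\qquad
\sum_{\nu=1}^dl_\nu\le d\left(\frac d2+(M-1)^2\right)\le d\left(\frac{\tau T}2+M^2\right).
\end{equation}

Among the forms $c_{j,i}$ with $n\le i<T$, choose $K-d$ linearly independent ones, say $\phi_1,\ldots,\phi_{K-d}$. They are a
basis of the space of linear forms vanishing on $\cN$. Given linear forms $\psi_1,\ldots,\psi_d$ on $\cQ$, we denote by
$[\psi_1,\ldots,\psi_d]$ the determinant of the $K$ forms $\phi_1,\ldots,\phi_{K-d},\psi_1,\ldots,\psi_d$ in the coordinates
$q_{s,t}$.

\begin{lemma}\label{determinant}
There is a number $\Delta\ne0$ with the following property. Let $g_1,\ldots,g_d\in\C[x]$ be monic of degrees
$l_1,\ldots,l_d$, and let $\psi_1,\ldots,\psi_d$ be linear forms on $\cQ$ such that
\[
\psi_\nu(Q)=\left(g_\nu(\partial)R_Q\right)(0)\quad\text{for all }Q\in\cN.
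\]
Then $[\psi_1,\ldots,\psi_d]=\Delta$.
\end{lemma}

\begin{proof}
Extend $Q_1,\ldots,Q_d$ to a basis of $\cQ$. In this basis the matrix of our $K$ forms is block triangular. Hence
$[\psi_1,\ldots,\psi_d]=c\det(\psi_\nu(Q_{\nu'}))$, where $c\ne0$ is independent of the $\psi_\nu$. Now $\psi_\nu(Q_{\nu'})=0$ for
$\nu'>\nu$, and the diagonal entry $\psi_\nu(Q_\nu)=R_{Q_\nu}^{(l_\nu)}(0)$ is non-zero and independent of all choices.
\end{proof}

We will bound $\Delta$ from below and from above, using two different choices of the $g_\nu$.

\section{Common denominator}

\begin{lemma}\label{lower}
We have $\log|\Delta|\ge-\dfrac mM\,dT(\log T+1)$.
\end{lemma}

\begin{proof}
Write $l_\nu=a_\nu M+b_\nu$ with $0\le b_\nu<M$, and take $g_\nu(x)=x^{b_\nu}f(x)^{a_\nu}$. For $0\le j<M$ we have
\[
g_\nu(\partial)\left(A_j(z)e^{jz}\right)=e^{jz}g_\nu(j+\partial)A_j(z),\qquad g_\nu(j+x)\in x^{a_\nu}\Z[x].
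\]
The $k$th derivative of $(z-1)^i/i!$ at the origin is $\pm1/(i-k)!$ for $k\le i$, and zero for $k>i$. Since $c_{j,i}$
vanishes on $\cN$ for $i\ge n$, Lemma \ref{determinant} applies to forms
\[
\psi_\nu=\sum_{j=0}^{M-1}\ \sum_{a_\nu\le i<n}\frac{k_{\nu,j,i}}{(i-a_\nu)!}\,c_{j,i}
\]
with suitable $k_{\nu,j,i}\in\Z$. By multilinearity, $\Delta$ is a $\Z$-linear combination of the numbers
\begin{equation}\label{terms}
\frac{[c_{j_1,i_1},\ldots,c_{j_d,i_d}]}{(i_1-a_1)!\cdots(i_d-a_d)!},\qquad 0\le j_\nu<M,\quad a_\nu\le i_\nu<n,
\end{equation}
in which the pairs $(j_\nu,i_\nu)$ are distinct. The numerators belong to $\ZI$.

The residues modulo $M$ of $0,1,\ldots,d-1$ have mean at most $(M-1)/2$. Thus
\[
\sigma:=\sum_{k=0}^{d-1}\left\lfloor\frac kM\right\rfloor\ge\frac{d(d-1)}{2M}-\frac{d(M-1)}{2M}=\frac{d^2}{2M}-\frac d2.
\]
From $l_\nu\ge\nu-1$ we get $\sum a_\nu\ge\sigma$. No value occurs more than $M$ times among the non-negative integers
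$n-1-i_\nu$, so also $\sum(n-1-i_\nu)\ge\sigma$. Using the second part of \eqref{dimension}, we obtain
\[
\sum_{\nu=1}^d(i_\nu-a_\nu)\le d(n-1)-2\sigma\le d\left(n-\frac dM\right)\le\frac mM\,dT=:S.
\]
By \eqref{legendre}, and as $n\le T$, every denominator in \eqref{terms} divides
\[
D=\prod_{p\le T}p^{\lfloor S/(p-1)\rfloor}.
\]
Hence $D\Delta$ is a non-zero element of $\ZI$. Finally, $\log D\le S(\log T+1)$ by \eqref{mertens}.
\end{proof}

\section{Numerical linear forms}\label{numerical}

\begin{lemma}\label{upper}
Suppose that
\begin{equation}\label{small}
|P(e)|\le h\,(3M)^T\,T^{-(\tau+1)T-M^2}.
\end{equation}
Then
\[
\log|\Delta|<rT\log h+\frac{rT^2}2\log(4M)+dT\left(\frac\tau2\log(4M)-\log T+2\right).
\]
\end{lemma}

\begin{proof}
For a linear form $\psi=\sum\psi_{s,t}q_{s,t}$ put
\[
\|\psi\|=\sum_{s,t}|\psi_{s,t}|M^t=\max\left\{|\psi(Q)|:\ |q_{s,t}|\le M^t\text{ for all }s,t\right\}.
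\]
Multiplying the column $(s,t)$ of the determinant by $M^t$, we see that
\begin{equation}\label{hadamard}
M^{K(T-1)/2}\,\bigl|[\psi_1,\ldots,\psi_d]\bigr|\le\prod_{k=1}^{K-d}\|\phi_k\|\prod_{\nu=1}^d\|\psi_\nu\|.
\end{equation}
By \eqref{length} and \eqref{cji} we have $\|c_{j,i}\|\le h(2M)^i$. In particular, $\|\phi_k\|\le h(2M)^{T-1}$.

This time we take
\[
\psi_\nu(Q)=\partial^{\,l_\nu}\!\left(\frac{R_Q(z)}{(1-z)^T}\right)\bigg|_{z=0},\qquad Q\in\cQ.
\]
By Leibniz's rule these forms satisfy the hypothesis of Lemma \ref{determinant}. To estimate them, write $l=l_\nu$, assume
$|q_{s,t}|\le M^t$ for all $s,t$, and expand
\[
R_Q(z)=\sum_{k=0}^\infty\alpha_k\frac{(z-1)^k}{k!},\qquad
\alpha_k=\sum_{j=0}^{M-1}e^j\sum_{i=0}^{\min\{k,T-1\}}\binom kij^{k-i}c_{j,i}.
\]
For all $k$ we have $|\alpha_k|\le he^M(3M)^k$. For $k<T$, formula \eqref{nearzero} gives
$\alpha_k=P(e)\sum_se^sq_{s,k}$, and so $|\alpha_k|\le|P(e)|e^MM^k$. Termwise differentiation now yields
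\[
|\psi_\nu(Q)|\le\sum_{k=0}^{T-1}\frac{|\alpha_k|}{k!}(T+l)^l
+\sum_{i=0}^\infty\frac{|\alpha_{T+l+i}|}{(T+l+i)!}\cdot\frac{(l+i)!}{i!}.
\]
Since $(T+l+i)!\ge T!\,(l+i)!$, the second sum is at most $he^{4M}(3M)^{T+l}/T!$. By \eqref{orders} we have
$T+l\le(r+2)T\le MT$. So by \eqref{orders} and \eqref{small} the first sum is at most
\[
|P(e)|e^{2M}(MT)^l\le he^{2M}(3M)^{T+l}T^{-T}.
\]
Therefore, using $(T/e)^T\le T!\le T^T$,
\[
\|\psi_\nu\|\le\frac{2he^{4M}(3M)^{T+l_\nu}}{T!}
\le h(2M)^{T-1}\cdot4Me^{4M}\left(\frac{3e}{2T}\right)^T(4M)^{l_\nu}.
\]

We insert these bounds into \eqref{hadamard} and use \eqref{orders}. This gives
\[
\log|\Delta|\le K\log h+\frac{KT}2\log(4M)+dT\left(\frac\tau2\log(4M)-\log T+1+\log\frac32+\frac ET\right),
\]
where $E=4M+(M^2+1)\log(4M)$. As $M\ge3$, we have $\log(4M)\le M$ and
\[
\frac ET\le\frac{M^3+5M}{M^4}\le\frac{14}{27}<1-\log\frac32.
\]
The claim follows, because $K=rT$.
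\end{proof}

\section{Measure}

\begin{proof}[Proof of Theorem \ref{main}]
Take $T=\lceil\xi\rceil$. Since $1/\tau+\tau/r\ge2/\sqrt r$ and $M\ge3$,
\[
B\ge\sqrt M\log(4M)+3\ge3\sqrt M\ge4\log M.
\]
Thus $T>e^B\ge M^4$, as required.

Suppose that \eqref{small} holds. We compare Lemmas \ref{lower} and \ref{upper}, divide by $dT$, and use $d\ge\tau T$. The
result is
\[
\frac rM\log T<\frac{r\log h}{\tau T}+\frac12\left(\frac r\tau+\tau\right)\log(4M)+3.
\]
In other words, $\tau T(\log T-B)<M\log h$. This contradicts \eqref{xi}, since $T\ge\xi>e^B$. So \eqref{small} is false.

We have $T\log T\le\xi\log\xi+2\log T$ and $2(\tau+1)\le M^2$. Further, $T/\log T\ge M^4/(4\log M)\ge M^2$ and
$\log(3M)>2$, whence $T^{2M^2}\le(3M)^T$. It follows that
\[
|P(e)|>h\,(3M)^T\,T^{-(\tau+1)T-M^2}\ge h\,\xi^{-(\tau+1)\xi}.
\]
By \eqref{xi}, $(\tau+1)\xi\log\xi=\mu\log h$, and the proof is complete.
\end{proof}

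\begin{proof}[Proof of Theorem \ref{measure}]
Put $L=\log\log H$, $Y=(X^2+mX)^{1/3}$ and $\eta=Y/m$. The hypothesis means that $X\le m^{3/2}/50$, so
\begin{equation}\label{eta}
\eta^3\le\frac1{2500}+\frac1{50\sqrt m}.
\end{equation}

Assume first that $m>100$ and $X^2\ge X+m$. Then $Y\le X$, and $\eta\le0.134$ by \eqref{eta}. We choose
\[
r=\lceil Y\rceil,\qquad\tau=\frac{X+m}Y=\frac{Y^2}X.
\]
Here $\tau^3=(X+m)^2/X\ge4m$, and hence $7<\tau\le Y\le r$. Moreover,
\[
M\le1.15\,m,\qquad\log(4M)\le\frac43\log m,\qquad\frac\tau r\le\frac YX,\qquad
\frac3r\le\frac37\cdot\frac YX\le\frac{\log m}{10}\cdot\frac YX.
\]
As $m\log m=LX/m$, the definition \eqref{MhB} gives
\[
B\le1.15\,L\eta\left(\frac23\cdot\frac X{X+m}+\frac23+\frac1{10}\right)
\le L\eta\left(0.77\,\frac X{X+m}+0.89\right).
\]
By \eqref{xi} we have $\xi\log\xi\ge\log H$. Since $L>2000$, this implies $\log\xi\ge L-\log L\ge0.99L$. Therefore
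\[
\frac1\tau+\frac B{\log\xi}\le\eta\,\frac m{X+m}+\eta\left(\frac X{X+m}+0.9\right)=1.9\,\eta\le0.255.
\]
The exponent in Theorem \ref{main} thus satisfies
\[
\mu-1\le\frac M{1-1.9\,\eta}-1\le M-1+\frac{1.15\cdot1.9}{0.745}\,Y\le m+3.94\,Y.
\]
Finally, $\log h=(1+(m+1)e^{-L})\log H$ and $m+3.94Y\le2m$. Hence
\[
\omega(m,H)\le m+3.94\,Y+2m(m+1)e^{-L}\le m+4Y.
\]

In the remaining cases we show that $X\le2Y$ and that \eqref{EMSbound} applies. This suffices, since $c_m<2$. The
hypothesis of \eqref{EMSbound} holds for $m=2$ because $L>e+1$, and it holds for $m\ge3$ as soon as
\begin{equation}\label{oldrange}
L\ge(m\log m+3)\log m.
\end{equation}
If $m\le100$, then $m\log m+3\le50\sqrt m$, which gives \eqref{oldrange}. Also $X^2\le m^3/2500\le4m$, so $X^3\le4Y^3$.
If $m>100$ and $X^2<X+m$, then $X<Y$ and $X<\sqrt m+1$. Thus $L>m(\sqrt m-1)\log m$, and \eqref{oldrange} holds again.
\end{proof}

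\begin{proof}[Proof of Corollary \ref{allheights}]
If $\log\log H\ge t\sqrt m\log m$ with $t\ge50$, then Theorem \ref{measure} gives
\[
1\le\frac{\omega(m,H)}m\le1+4\left(\frac1{t^2}+\frac1{t\sqrt2}\right)^{1/3}<2.
\]
Letting $t\to\infty$ proves the first claim. For the second, apply this estimate with $t=50$ and with
$H\exp(m^{50\sqrt m})$ in place of $H$.
\end{proof}

\section{Large heights}

In this section we prove Theorem \ref{large}, so the $\lambda_j$ are rational integers. We keep $M=m+r$, $h$, $P$ and $f$, but
$n$ is now a new positive integer. Put $N=M(n+1)$ and consider Hermite's numbers
\[
b_{k,j}=\frac1{n!}\int_0^\infty e^{-x}G_k(j+x)\,\mathrm dx,\qquad G_k(x)=\frac{f(x)^{n+1}}{x-k},\qquad0\le k,j<M.
\]
They are integers, since $x^n$ divides $G_k(j+x)$. It is classical that $\det(b_{k,j})\ne0$; see \cite[Lemma 5.1]{EMS}, with
$t=1$ and with $M-1$ and $n+1$ in place of $m$ and $l$. Hata \cite{Hata} found a common factor of the entries of this
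matrix (see also \cite[Section 6]{EMS}). The next lemma shows that its minors have an additional one. Define
\[
\nu_p=\left\lfloor\frac Mp\right\rfloor,\qquad
\delta_p=\frac{\nu_p-1}{p-1}+\max\left\{0,1-\frac pr\right\}\frac{(p-2)\nu_p}{p-1},\qquad
\delta=\sum_{p\le M}\delta_p\log p.
\]

\begin{lemma}\label{minors}
The greatest common divisor $D_r$ of the $r\times r$ minors of $(b_{k,j})$ satisfies
\[
\log D_r\ge r\left(n\delta-M\log(MN)\right).
\]
\end{lemma}

\begin{proof}
Let $p\le M$ and $\epsilon_p=1+\log N/\log p$. Write $G_k(j+x)=\sum_{i<N}\sigma_ix^i$, so that $n!\,b_{k,j}=\sum_i\sigma_i\,i!$. At least
$\nu_pn$ of the linear factors of $G_k(j+x)$ have a constant term divisible by $p$. Hence
$v_p(\sigma_i)\ge\max\{0,\nu_pn-i\}$, and \eqref{legendre} gives Hata's estimate
\begin{equation}\label{hata}
v_p(b_{k,j})\ge\frac{(\nu_p-1)n}{p-1}-\epsilon_p.
\end{equation}

Now let $p$ be odd, and let $j'=j+w$ be another column index with $p\mid w$. The series
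$\exp_p(w)=\sum_{a\ge0}w^a/a!$ converges in $\Z_p$. Since $n!\,b_{k,j'}=\sum_i\sigma_i\,i!\sum_{a\le i}w^a/a!$, we have
\[
n!\left(\exp_p(w)\,b_{k,j}-b_{k,j'}\right)=\sum_i\sum_{a>i}\sigma_i\,i!\,\frac{w^a}{a!}
\]
in $\Z_p$. By \eqref{legendre}, each term on the right has valuation at least
\[
\nu_pn-i+\frac i{p-1}-\epsilon_p+a-\frac a{p-1}\ge\nu_pn-\epsilon_p.
\]
Consequently, for all $k$,
\begin{equation}\label{columns}
v_p\left(b_{k,j'}-\exp_p(w)\,b_{k,j}\right)\ge\frac{(\nu_p-1)n}{p-1}+\frac{(p-2)\nu_pn}{p-1}-\epsilon_p.
\end{equation}

In an $r\times r$ minor, keep one column from each residue class modulo $p$ that occurs among the column indices. From
every other column subtract a multiple of the kept column of its class, as in \eqref{columns}. At least $r-p$ columns
are modified. So the minor has valuation at least $r(n\delta_p-\epsilon_p)$. For $p=2$ the same bound follows from
\eqref{hata} alone. It remains to multiply by $\log p$ and sum over $p\le M$.
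\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Put $L=\log\log H$ and $\gamma=\log M!+2-\delta$. By \eqref{mertens} and Chebyshev's estimate,
$\delta=M\kappa(r)+O(r+\log M)$. As $r\le2\sqrt m$, Stirling's formula gives
\begin{equation}\label{gamma}
\gamma=m\left(\log m-1-\kappa(r)\right)+O\!\left(\sqrt m\log m\right).
\end{equation}
In particular $0<\gamma=O(m\log m)$. Let $n$ be the least positive integer such that
\begin{equation}\label{choice}
n(\log n-\gamma)\ge\log h.
\end{equation}
Since $L\ge m^{3/2}$, we have $\log n=L+O(\log L)$ and
\begin{equation}\label{sizen}
n=\frac{\log H}L\left(1+O\!\left(\frac{\log m}{\sqrt m}\right)\right).
\end{equation}

Consider the integers $W_{k,s}=\sum_jb_{k,j}\lambda_{j-s}$ for $0\le k<M$ and $0\le s<r$. They satisfy
\[
n!\,W_{k,s}=e^sP(e)\int_0^\infty e^{-x}G_k(x)\,\mathrm dx-\sum_{j=0}^{M-1}\lambda_{j-s}e^j\int_0^je^{-x}G_k(x)\,\mathrm dx.
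\]
We have $|G_k(x)|\le(M!)^{n+1}\le N!$ for $0\le x\le M-1$, and $|G_k(x)|\le x^{N-1}$ for $x\ge M-1$. Thus
\[
n!\,|W_{k,s}|\le e^M\left(2N!\,|P(e)|+h(M!)^{n+1}\right).
\]

Suppose that $|P(e)|\le h(n+1)^{-N}$. The multinomial theorem gives $N!\le(n+1)^N(M!)^{n+1}$, so
$|W_{k,s}|\le3e^Mh(M!)^{n+1}/n!$. The matrix $(W_{k,s})$ has rank $r$, because $(b_{k,j})$ is invertible and the polynomials
$y^sP(y)$ are linearly independent. By the Cauchy--Binet formula, its $r\times r$ minors are divisible by $D_r$. Hence
\[
D_r^{1/r}\le\frac{3re^Mh(M!)^{n+1}}{n!}.
\]
By Lemma \ref{minors} and the definition of $\gamma$, this implies
\[
n(\log n-\gamma)+n\le\log h+O(M\log N).
\]
For large $m$ this contradicts \eqref{choice}, since $M\log N=o(n)$ by \eqref{sizen}.

Therefore $|P(e)|>h(n+1)^{-M(n+1)}$. By the minimality of $n$,
\[
(n+1)\log(n+1)\le\log h+\gamma n+O(\log n).
\]
For large $m$ we conclude that
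\[
-\log|P(e)|<(M-1)\log H+M(\gamma+1)n.
\]
Dividing by $\log H$ and inserting \eqref{gamma} and \eqref{sizen} proves the theorem.
\end{proof}

\end{document}
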